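# On the Octant of θ₂₃ near Maximal Mixing: the Depth of the Disappearance Minimum and its Implications for Flavor Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A joint analysis of T2HK, DUNE, ESSnuSB and a neutrino factory has been projected to leave the octant of $\theta_{23}$ undetermined at $3\sigma$ for $0.49\le\sin^2\theta_{23}\le0.52$. We show that this "dead" region can be entered with muon-neutrino disappearance alone, by counting events in two narrow energy bands at the first oscillation minimum. We bound the wrong-octant $\Delta\chi^2$ from below analytically, in three flavors and for every $\delta_{CP}$. We assume a known normal mass ordering, $10^6$ unoscillated events per band, a 3.6% normalization error, a 1% error on $\sin^2\theta_{13}$, and a floor of $(2.0\pm0.2)\times10^{-4}$ under the minimum. The $3\sigma$ octant-blind region is then contained in $[0.497,0.503]$ if the T2HK and DUNE baselines are both used. With the DUNE baseline alone, the $5\sigma$ region is contained in $[0.493,0.507]$, compared with the earlier $[0.48,0.53]$. We also show that no experiment with $N$ unoscillated events can fix the octant at $3\sigma$ if $|\theta_{23}-\pi/4|<0.39/\sqrt N$. The method needs an energy-tagged beam and an exposure well beyond approved facilities.

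## I. PRESENT STATUS OF THE OCTANT PROBLEM

Oscillation data place $\theta_{23}$ near $\pi/4$ but do not say on which side it lies. For normal ordering, a recent global fit disfavors the lower octant at only slightly more than $1\sigma$ [1]. Since $\mu$–$\tau$ symmetries predict exactly $\pi/4$, small deviations are of particular interest. We write

$$x=\sin^2\theta_{23}=\tfrac12+\epsilon .$$

Quyen *et al.* [2] studied the octant-blind region, the set of true values of $x$ for which the wrong octant cannot be rejected. For T2HK and DUNE with a 1% constraint on $\sin^2\theta_{13}$, they found $[0.48,0.54]$ at $3\sigma$ and $[0.47,0.55]$ at $5\sigma$. Adding ESSnuSB and a neutrino factory gave $[0.49,0.52]$ and $[0.48,0.53]$, and they expected the first of these intervals to stay out of reach.

We know of no narrower projection for the measured $\theta_{13}$. Agarwalla, Kundu and Singh [3] find that DUNE and T2HK must be combined to reject maximal mixing at $3\sigma$ for $x\simeq0.473$. Later work has examined the loss of octant sensitivity from cross-section errors [4] and the pairing of energy regions at two baselines [5]. Very long baselines were considered in Refs. [6, 7].

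Our method builds on three earlier observations.

- Raut [8] showed that both disappearance solutions lie in the upper octant when the minimum is deep enough; see also Ref. [9].
- Choubey and Roy [10] showed that, to first order in the matter potential, the $\nu_\mu$–$\bar\nu_\mu$ survival difference is proportional to $1-2|U_{\mu3}|^2$. It changes sign at $x\simeq0.511$, so it does not by itself give the octant. Denton and Parke [11] explained why such matter effects are small.
- Diwan *et al.* [12] stressed that a resolved oscillation pattern is insensitive to normalization.

This work turns these observations into an octant test with a proved sensitivity. The matter effect on the survival probability is small in absolute terms, but at the minimum it is comparable to the probability itself. All numbers below follow from closed formulas, and no simulation is used.

## II. OCTANT AMBIGUITY AT THE DISAPPEARANCE MINIMUM

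Appearance rates are limited by their normalization. For $\Delta m^2_{21}\to0$, $P_{\mu e}$ is proportional to $x$ in any matter profile. A common normalization error $\sigma$ then gives $\Delta\chi^2\le(2\epsilon/\sigma)^2$ against maximal mixing at any exposure. Reaching $|\epsilon|=0.003$ at $3\sigma$ in this way would require $\sigma\le0.2\%$.

For disappearance we work with the amplitude, at constant density. After $\theta_{23}$ and $\delta_{CP}$ are rotated away and an overall phase is dropped, the evolution matrix is $S=e^{-iK}$. In the decomposition of Minakata and Parke [13],

$$K=\Delta\,\mathbf n\mathbf n^T+A\,\mathbf e_1\mathbf e_1^T+\ell\,\mathbf e_2\mathbf e_2^T+\kappa\,(\mathbf g\mathbf e_2^T+\mathbf e_2\mathbf g^T).\tag{1}$$

Here $\mathbf e_i$ are the unit vectors, $\mathbf n=(s_{13},0,c_{13})^T$, $\mathbf g=(c_{13},0,-s_{13})^T$, and

$$\Delta=\frac{(\Delta m^2_{31}-s_{12}^2\Delta m^2_{21})L}{2E},\qquad(\ell,\kappa)=\frac{\Delta m^2_{21}L}{2E}(\cos2\theta_{12},\ s_{12}c_{12}),\qquad A=\pm\sqrt2G_FN_eL .$$

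The lower sign applies to antineutrinos. Since $S$ is symmetric, the survival amplitude is

$$\mathcal A_{\mu\mu}=(1-x)S_{22}+xS_{33}+yS_{23},\qquad y=\sin2\theta_{23}\cos\delta_{CP}.\tag{2}$$

Let $M=S_{22}-S_{33}$, and define real quantities by

$$k=\frac{|M|}2,\qquad b+iq_0=\frac{S_{22}+S_{33}}2\,\frac{M^*}{|M|},\qquad r+i\tilde r=S_{23}\frac{M^*}{|M|},\qquad h=k+b .\tag{3}$$

None of them depends on $\theta_{23}$ or $\delta_{CP}$. Multiplying Eq. (2) by $M^*/|M|$ gives, exactly,

$$P_{\mu\mu}=a^2+q^2,\qquad q=q_0+y\tilde r,$$

$$a=b+yr-2k\epsilon=2xb+yr-h(2x-1).\tag{4}$$

Unitarity of $S$ gives

$$b=\frac{|S_{22}|^2-|S_{33}|^2}{4k}=\frac{|S_{13}|^2-|S_{12}|^2}{4k}.\tag{5}$$

Near the first minimum $q$ passes through zero, $k\simeq1$, and $r$ is small. The depth is therefore the square of a quantity that is almost linear in $\epsilon$, with an offset $b$ fixed by the $\nu_e$ transition amplitudes. In vacuum $b\simeq s_{13}^2$, and one recovers $a\simeq1-2|U_{\mu3}|^2$.

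The offset makes the depth first order in $\epsilon$ at maximal mixing. A normalization error $\sigma$ shifts the inferred $x$ by only about $\sigma b/4k$, compared with $\sigma/2$ for appearance. For the neutrino bands used below, this is 60 to 80 times smaller.

One depth leaves the sign of $a$ open. Matter makes $b$ depend on the baseline and on the beam polarity, so a second depth with a different offset fixes that sign.

## III. SPECIFICATIONS OF THE TWO-BAND MEASUREMENT

### Energy bands

Table I lists three bands, centered near 0.58 GeV at the T2HK baseline and near 2.55 GeV at the DUNE baseline. Both energies are below the $\tau$ production threshold. We consider two set-ups.

- **One site:** band 1 is $\nu_\mu$ at 1285 km and band 2 is $\bar\nu_\mu$ at 1285 km.
- **Two sites:** band 1 is $\nu_\mu$ at 295 km and band 2 is $\bar\nu_\mu$ at 1285 km.

The ordering is taken to be normal and already established, as DUNE is expected to achieve. This input matters, because reversing the ordering approximately interchanges the $\nu_\mu$ and $\bar\nu_\mu$ offsets.

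Throughout each band, both the true and the test parameters are required to satisfy

$$3.11\le\Delta\le3.25,\qquad0.041\le\kappa\le0.047,\qquad0.030\le\ell\le0.045,\qquad|q|\le0.02,\tag{6}$$

with $A$ in the range given in Table I. The parameters used in Ref. [2] put the minimum at $\Delta\simeq\pi+\ell\simeq3.18$, with $\kappa=0.0435$ and $\ell=0.0373$. The ranges of $A$ allow about $\pm6\%$ in the density.

Since $|dq/d\ln E|\simeq\pi/2$, the last condition in Eq. (6) describes a band of $\pm1\%$ in energy, centered on the minimum to 0.25%. We assume that the position of the minimum has been calibrated to this accuracy, for example with the events on either side of it.

**TABLE I.** Bounds that follow from Eq. (6), derived in Appendix A. The range of $b$ is for $s_{13}^2=0.02203$. In every band $|r|\le r^{\max}$ and $0.998\le h\le1$.

| Band | $A$ | $[b^{\min},b^{\max}]$ | $r^{\max}$ |
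|---|---|---|---|
| $\nu_\mu$, 295 km | $[0.14,0.16]$ | $[0.0232,0.0242]$ | 0.0006 |
| $\nu_\mu$, 1285 km | $[0.66,0.75]$ | $[0.0305,0.0330]$ | 0.0025 |
| $\bar\nu_\mu$, 1285 km | $[-0.75,-0.66]$ | $[0.0115,0.0135]$ | 0.0019 |

### Event counts and systematic errors

Let $N$ be the number of events per band without oscillations. Let $a_j$ be the average of $a$ over band $j$, whose spectrum may have any shape. The expected count is

$$\lambda_j=N\eta_j\,(a_j^2+\beta_j),\qquad\beta_j=\langle q^2\rangle_j+\mathrm{Var}_j(a)+B_j .\tag{7}$$

Here $\eta_j$ is the normalization. The term $B_j$ counts misidentified events and leakage from outside the band, per unoscillated event.

We call $\beta_j$ the floor and treat it as a calibrated nuisance parameter. A flat $\pm1\%$ band contributes about $8\times10^{-5}$ to it. An energy resolution of 0.4%, as projected for tagged neutrinos above 1 GeV [14, 15], adds about $4\times10^{-5}$. We consider total floors of $2\times10^{-4}$ and $10^{-3}$.

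The true values are $\eta_j=1$, $\beta_j=\beta$ and $s_{13}^2=0.02203$. The test values, marked by primes, are

$$\eta_j'=1+\sigma_\eta\xi_j,\qquad\beta_j'=\beta+\sigma_\beta\zeta_j,\qquad s_{13}'^{\,2}=s_{13}^2(1+\sigma_{13}\xi_0).$$

We take $\sigma_\eta=0.036$ and $\sigma_{13}=0.01$, the values used in Ref. [2] for T2HK disappearance and for the improved reactor constraint. We set $\sigma_\beta=0.1\beta$. The statistic is the usual one for Asimov data,

$$\chi^2=\xi_0^2+\sum_{j=1,2}\left(D_j+\xi_j^2+\zeta_j^2\right),\qquad D_j=2\left[\lambda_j'-\lambda_j+\lambda_j\ln\frac{\lambda_j}{\lambda_j'}\right].\tag{8}$$

The wrong-octant $\Delta\chi^2$ is its minimum over the pulls, all $\delta'_{CP}$, the ranges (6), and all $x'\in[0.40,0.62]$ in the wrong octant, including $x'=1/2$.

## IV. REACH FOR THE OCTANT OF θ₂₃

### Bounds on the octant-blind region

We consider true values $x\in[0.47,0.55]$, since T2HK and DUNE are projected to reach $5\sigma$ elsewhere [2]. Table II shows the outcome.

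**TABLE II.** Octant-blind regions of $\sin^2\theta_{23}$. The first two rows are the simulated results of Ref. [2]. The other intervals contain the blind region for every true $\delta_{CP}$. The rows do not have equal exposure.

| Configuration | $3\sigma$ | $5\sigma$ |
|---|---|---|
| T2HK + DUNE + improved $\theta_{13},\theta_{12}$ | [0.48, 0.54] | [0.47, 0.55] |
| + ESSnuSB + neutrino factory | [0.49, 0.52] | [0.48, 0.53] |
| One site, $N=10^5$, $\beta=2\times10^{-4}$ | [0.492, 0.508] | – |
| One site, $N=10^6$, $\beta=10^{-3}$ | [0.491, 0.509] | – |
| One site, $N=10^6$, $\beta=2\times10^{-4}$ | [0.494, 0.506] | **[0.493, 0.507]** |
| Two sites, $N=10^6$, $\beta=2\times10^{-4}$ | **[0.497, 0.503]** | – |

All of our entries follow from one inequality. Fix $\epsilon_0>0$ and define

$$f(t)=\sqrt{t^2+\beta},\qquad\alpha_-=b_1^{\min}-r_1^{\max},\qquad\alpha_+=b_1^{\max}+r_1^{\max},$$

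$$t_U=\alpha_+-1.93\,\epsilon_0,\qquad t_L=\alpha_-+1.93\,\epsilon_0,$$

$$d(x)=2x\,(b_1^{\min}-b_2^{\max})-r_1^{\max}-r_2^{\max}-0.002\,|2x-1|,$$

$$G=f\big(t_U+d(0.5)\big)-f(t_U)+f(\alpha_-)-f\big(\alpha_--d(0.4)\big).$$

The errors enter through

$$s^2(v)=\frac1{3N}+(0.53\,\sigma_\eta v)^2+\Big(\frac{0.59\,\sigma_\beta}{v}\Big)^2+(1.45\,\sigma_{13}b_1^{\max})^2,$$

$$s_C^2=\frac2{3N}+2\big(0.53\,\sigma_\eta[f(0.094)+G]\big)^2+\frac{2(0.59\,\sigma_\beta)^2}{\beta}+\big(1.45\,\sigma_{13}[b_1^{\max}+b_2^{\max}]\big)^2 .$$

*Suppose that $N\beta\ge8$ and $0<t_U<\alpha_-$. In either set-up, for every true $x\in[0.47,0.55]$ with $|\epsilon|\ge\epsilon_0$ and every true $\delta_{CP}$,*

$$\Delta\chi^2\ge\min\{25,\ Z_U^2,\ Z_L^2,\ Z_C^2\},\tag{9}$$

$$Z_U=\frac{f(\alpha_-)-f(t_U)}{s(f(\alpha_-))},\qquad Z_L=\frac{f(t_L)-f(\alpha_+)}{s(f(\alpha_+))},\qquad Z_C=\frac G{s_C}.$$

To prove this, take a wrong-octant test point with $\chi^2<25$, so that every pull is less than 5 in magnitude. Appendix A shows that its amplitude $a_j'$ lies within $1.33\,\sigma_{13}b_j^{\max}|\xi_0|$ of a number $\hat a_j$ that has the form (4), with $b$, $r$ and $h$ in the ranges of Table I.

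Put $u_j=f(a_j)$ and $v_j=f(\hat a_j)$. Appendix B shows that, for every $v$ between $u_j$ and $v_j$,

$$|u_j-v|\le\sqrt{\frac{D_j}{3N}}+0.53\,\sigma_\eta v|\xi_j|+\frac{0.59\,\sigma_\beta}v|\zeta_j|+1.45\,\sigma_{13}b_j^{\max}|\xi_0| .\tag{10}$$

Table I gives $2k=2(h-b)\ge1.93$. Equation (4) then implies the following, both for the true $a_j$ and for the test $\hat a_j$:

$$\begin{aligned}
&a_1\ge\alpha_-+1.93|\epsilon|\ \text{ and }\ a_2>0&&\text{if }\epsilon\le0,\\
&a_1\le\alpha_+-1.93\,\epsilon&&\text{if }\epsilon\ge0,\\
&a_1-a_2\ge d(x)&&\text{always.}
\end{aligned}\tag{11}$$

The function $d$ is positive and increasing on $[0.40,0.62]$. There are three cases.

*(i) The true point is in the upper octant and $a_1\ge-t_U$.* Then $u_1\le f(t_U)<f(\alpha_-)\le v_1$. Apply Eq. (10) with $v=f(\alpha_-)$. By the Cauchy–Schwarz inequality its right side is at most $s(v)\sqrt{\chi^2}$, so $\chi^2\ge Z_U^2$.

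*(ii) The true point is in the lower octant and $\hat a_1\ge-\alpha_+$.* Then $v_1\le f(\alpha_+)<f(t_L)\le u_1$. The same step with $v=f(\alpha_+)$ gives $\chi^2\ge Z_L^2$.

*(iii) Neither of these holds.* This is the case of the mirror solution. Whichever of the two points is in the upper octant has a band-1 amplitude below $-t_U$. By Eq. (11), its band-2 amplitude is more negative by at least $d(0.5)$. Since $f$ is even and convex, this point has

$$f(a_2)-f(a_1)\ge f\big(t_U+d(0.5)\big)-f(t_U).$$

The point in the lower octant has $a_1\ge\alpha_-$ and $0<a_2\le a_1-d(0.4)$, and hence

$$f(a_1)-f(a_2)\ge f(\alpha_-)-f\big(\alpha_--d(0.4)\big).$$

The two points thus order the two depths oppositely. Adding the inequalities gives $|u_1-v_1|+|u_2-v_2|\ge G$.

In each band choose a value between $u_j$ and $v_j$, so that the two distances from $u_j$ add up to $G$. Table I gives $|a_j|\le0.094$ for true $x\in[0.47,0.55]$, so both values lie in $[\sqrt\beta,\ f(0.094)+G]$. Adding Eq. (10) for the two bands and applying Cauchy–Schwarz gives $G\le s_C\sqrt{\chi^2}$. This proves Eq. (9).

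Table III evaluates the bound. In its last row, for example, $f(\alpha_-)=0.02666$, $f(t_U)=0.02369$ and $s(f(\alpha_-))=9.55\times10^{-4}$, while $G=0.01006$ and $s_C=0.00323$.

**TABLE III.** Lower bounds on the three significances in Eq. (9).

| Set-up | $N$ | $\beta$ | $\epsilon_0$ | $Z_U$ | $Z_L$ | $Z_C$ |
|---|---|---|---|---|---|---|
| One site | $10^5$ | $2\times10^{-4}$ | 0.008 | 3.3 | 3.6 | 4.3 |
| One site | $10^6$ | $10^{-3}$ | 0.009 | 3.2 | 4.5 | 3.1 |
| One site | $10^6$ | $2\times10^{-4}$ | 0.006 | 3.4 | 3.4 | 5.4 |
| One site | $10^6$ | $2\times10^{-4}$ | 0.007 | 5.0 | 5.1 | 5.4 |
| Two sites | $10^6$ | $2\times10^{-4}$ | 0.003 | 3.1 | 3.2 | 3.1 |

### A limit on every oscillation experiment

We next ask how far any other design could go. Consider independent Poisson counts with means

$$\lambda_i=\lambda_i^{\rm bkg}+\int dN\sum_{\alpha'}R_{i\alpha'}P_{\alpha\alpha'},\qquad R_{i\alpha'}\ge0,\qquad\sum_iR_{i\alpha'}\le1 .$$

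The measure $dN$ runs over source flavors, polarities, energies and trajectories, with arbitrary density profiles. Its total $N_{\rm tot}$ is the number of events obtained if every neutrino arrives in its most easily detected flavor. The backgrounds $\lambda_i^{\rm bkg}$ do not depend on $\theta_{23}$.

*Suppose that a decision rule announces a given octant with probability at most $0.00135$ at $\theta_{23}=\pi/4$, and with probability at least $1/2$ at $\theta_{23}=\pi/4+t$, the other parameters being equal. Then*

$$|t|\ge0.39/\sqrt{N_{\rm tot}} .\tag{12}$$

The proof uses Le Cam's two-point method [16]. The matter potential commutes with the 2–3 rotation $O(t)$. Shifting $\theta_{23}$ by $t$ therefore sends the flavor evolution matrix $\mathcal S$ to $O\mathcal SO^T$, and

$$\|O\mathcal SO^T-\mathcal S\|=\|[\,O-\cos t,\ \mathcal S\,]\|\le2|\sin t| .$$

Each $\sqrt{\lambda_i}$ is a weighted $L^2$ norm of the amplitudes, with one extra fixed component for the background. The reverse triangle inequality gives

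$$\sum_i\left(\sqrt{\lambda_i}-\sqrt{\lambda_i'}\right)^2\le4N_{\rm tot}\sin^2t .\tag{13}$$

For Poisson counts, the overlap $\sum\sqrt{\Pr\,\Pr'}$ of the two distributions is the exponential of $-1/2$ times the left side. It is thus at least $\exp(-2N_{\rm tot}\sin^2t)$. Splitting the outcomes according to the decision and using Cauchy–Schwarz bounds the overlap above by

$$\sqrt{0.00135/2}+\sqrt{0.99865/2}<0.733 .$$

Hence $2N_{\rm tot}\sin^2t>0.31$, which gives Eq. (12).

As $t\to0$, Eq. (13) bounds the Fisher information on $\theta_{23}$ by 16 per event. This value, and the local optimality of flavor measurements at the first oscillation peak, are known from quantum estimation theory [17, 18]. At $q=0$, $x=1/2$ and zero floor, Eq. (4) gives $16k^2>14.8$. The leading vacuum appearance term gives only $2\sin^22\theta_{13}\simeq0.17$.

In this ideal limit no other channel, baseline or density profile can reduce the statistical error per event by more than 4%. The intervals in Table II are wider than the ideal ones because they include the floor, the systematic errors and the worst case over Eq. (6).

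## V. IMPLICATIONS FOR LEPTONIC FLAVOR MODELS

The test values in Eq. (9) include $x'=1/2$. Every model that predicts maximal mixing, such as $\mu$–$\tau$ reflection symmetry [19], is therefore rejected along with the wrong octant. With $N=10^6$ and the lower floor, this happens at $3\sigma$ for $|\theta_{23}-45^\circ|\ge0.18^\circ$ with two sites. With one site it happens at $5\sigma$ for $|\theta_{23}-45^\circ|\ge0.41^\circ$. No measurement of $\delta_{CP}$ is needed, so the test also covers maximal CP violation, which Ref. [2] identified as the difficult case.

For the trimaximal patterns, the atmospheric sum rules quoted in Ref. [2] reduce near maximal mixing to

$$\cos\delta_{CP}\simeq4.4\,\epsilon\quad(\text{TM1}),\qquad\cos\delta_{CP}\simeq-9.3\,\epsilon\quad(\text{TM2}).$$

The octant thus fixes the predicted sign of $\cos\delta_{CP}$. The interval $[0.49,0.52]$ leaves this sign open for $|\cos\delta_{CP}|$ up to 0.09 in TM1 and 0.19 in TM2. The interval $[0.497,0.503]$ lowers these values to 0.013 and 0.028.

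Testing these sum rules, or separating the solar sum rules from one another, still requires a better measurement of $\cos\delta_{CP}$. The two counts do not provide one.

## VI. SUMMARY

Most of the interval $[0.49,0.52]$ is accessible to a sufficiently clean disappearance measurement. The depth of the first minimum responds linearly to $\theta_{23}-\pi/4$ and is far less sensitive to normalization than an appearance rate. A second band with a different matter effect removes the mirror solution.

Under the specifications of Sec. III, the $3\sigma$ blind region lies within $[0.497,0.503]$. This is five times narrower than the four-facility projection of Ref. [2] and ten times narrower than its projection for T2HK and DUNE. No experiment can shrink the region faster than $N^{-1/2}$.

The result is conditional on those specifications. It needs a known mass ordering, a calibrated position of the minimum, and a floor of $2\times10^{-4}$ to $10^{-3}$ known to 10%. If the bands are selected from a wide-band beam, the event numbers correspond to roughly $10^2$ to $10^3$ times the DUNE exposure. Appendix C estimates that a fit to the whole minimum could enter the dead region with much less. Tagged long-baseline beams exist only as conceptual designs [14, 20], and we have not shown that a facility can meet these requirements.

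## References

[1] "Global fit analysis of neutrino oscillations in the JUNO era," arXiv:2612.18488.

[2] P. T. Quyen, S. Cao, N. T. Hong Van, A. Nath and T. V. Ngoc, arXiv:2409.11824.

[3] S. K. Agarwalla, R. Kundu and M. Singh, arXiv:2408.12735; see also R. Kundu, arXiv:2602.21458.

[4] J. P. Pinheiro and S. Urrea, arXiv:2604.20956.

[5] "Resolving the $\theta_{23}$–$\delta_{CP}$ octant degeneracy via spectral decoupling," arXiv:2612.25914.

[6] R. Gandhi and W. Winter, arXiv:hep-ph/0612158.

[7] G.-L. Lin and Y. Umeda, arXiv:hep-ph/0612309.

[8] S. K. Raut, arXiv:1209.5658.

[9] P. Coloma, H. Minakata and S. J. Parke, arXiv:1406.2551.

[10] S. Choubey and P. Roy, arXiv:hep-ph/0310316; see also arXiv:hep-ph/0509197.

[11] P. B. Denton and S. J. Parke, arXiv:2401.10326.

[12] M. V. Diwan *et al.*, arXiv:hep-ph/0303081.

[13] H. Minakata and S. J. Parke, arXiv:1505.01826.

[14] M. Perrin-Terrin, arXiv:2112.12848.

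[15] "nuSCOPE: A short-baseline neutrino beam at CERN for high-precision cross-section measurements," arXiv:2503.21589.

[16] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, 2009), Ch. 2.

[17] E. Nogueira, G. de Souza, A. Varizi and M. Sampaio, arXiv:1610.05388; J. Loulijat, A. Slaoui, M. Gouighri and B. Teklu, arXiv:2609.36038.

[18] C. Frugiuele, M. G. Genoni, M. Ignoti and M. G. A. Paris, arXiv:2602.16534.

[19] P. F. Harrison and W. G. Scott, arXiv:hep-ph/0210197.

[20] "NuTag: proof-of-concept study for a long-baseline neutrino beam," arXiv:2401.17068.

## Appendix A: Bounds on the band constants

We assume Eq. (6) and $0.0209\le s_{13}^2\le0.0232$, which covers $|\xi_0|\le5$. We write $\operatorname{sinc}z=(\sin z)/z$.

**Unperturbed evolution.** Let $K_0$ be $K$ at $\kappa=0$. Its 1–3 block has eigenvalues $\mu_\pm=(\Delta+A)/2\pm\omega$ and mixing angle $\theta_m=\theta_{13}+\vartheta$, where

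$$4\omega^2=(\Delta-A)^2+4\Delta As_{13}^2,\qquad\tan2\vartheta=\frac{A\sin2\theta_{13}}{\Delta-A\cos2\theta_{13}} .$$

Put $C=\sin\vartheta\cos\theta_m$ and $m_\pm=\mu_\pm-\ell$. Then

$$\mathbf g^Te^{-iK_0z}\mathbf e_3=Ce^{-i\mu_+z}-(C+s_{13})e^{-i\mu_-z},\tag{A1}$$

$$\mathbf g^Te^{-iK_0z}\mathbf e_1=\sin\vartheta\sin\theta_m\,e^{-i\mu_+z}+\cos\vartheta\cos\theta_m\,e^{-i\mu_-z}.\tag{A2}$$

The modulus of (A1) is at most $\gamma=|C|+|C+s_{13}|$.

The angle $|\vartheta|$ increases with $|A|$ and $\theta_{13}$ and decreases with $\Delta$, so its extremes occur at corners of the parameter range. In particular $|\vartheta|\le0.048$ and $\theta_m\le0.2$. The shift

$$\mu_+-\Delta=A-\mu_-=\frac{2\Delta As_{13}^2}{2\omega+\Delta-A}$$

lies in $[0,0.004]$, $[0,0.023]$ and $[-0.015,0]$ for the three bands. These facts give $3.05\le m_+\le3.25$ and the first three rows of Table IV.

**TABLE IV.** Intermediate bounds. The last row is for $s_{13}^2=0.02203$.

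| | $\nu_\mu$, 295 km | $\nu_\mu$, 1285 km | $\bar\nu_\mu$, 1285 km |
|---|---|---|---|
| $C$ | [0.0063, 0.0082] | [0.0352, 0.0470] | [−0.0295, −0.0240] |
| upper bound on $\gamma$ | 0.17 | 0.25 | 0.153 |
| $m_-$ | [0.091, 0.130] | [0.592, 0.720] | [−0.795, −0.675] |
| $\mathrm{Re}\,w_1/\kappa$ | [0.001, 0.0065] | [0.023, 0.0433] | [−0.0338, −0.017] |
| $p$ | [0.0932, 0.0952] | [0.1208, 0.1286] | [0.0482, 0.0542] |

**Remainders.** The perturbation in Eq. (1) has norm $\kappa$ and connects $\mathbf e_2$ only to the 1–3 plane. In the Dyson series, $S_{12}$ and $S_{23}$ therefore contain only odd orders, and the other elements only even orders.

The term of order $n\ge1$ is at most $\kappa^n/n!$ in modulus. If it acts on $\mathbf e_3$, it contains the factor (A1) and is at most $\gamma\kappa^n/n!$. Hence

$$|S_{23}|\le\gamma\sinh\kappa,\qquad\big|\,|S_{13}|-\sqrt p\,\big|\le\gamma(\cosh\kappa-1)<2.8\times10^{-4},$$

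where

$$p=\Delta^2s_{13}^2c_{13}^2\operatorname{sinc}^2\omega .$$

By Eq. (A2), the first-order term of $S_{12}$ has modulus at least

$$\kappa\left[\cos\vartheta\cos\theta_m\operatorname{sinc}(m_-/2)-|\sin\vartheta|\sin\theta_m\right]\ge0.943\,\kappa .$$

Including the higher orders gives $0.94\,\kappa\le|S_{12}|\le\sinh\kappa$. Also $|q_0|\le0.02+\gamma\sinh\kappa\le0.0318$.

**The range of $p$.** The function $p$ increases with the signed potential $A$, and

$$\partial_\Delta\ln p=\frac2\Delta-\left(\frac1\omega-\cot\omega\right)\cos2\vartheta .$$

At 1285 km this derivative is positive for $\nu_\mu$ and negative for $\bar\nu_\mu$, so the extremes of $p$ are at corners. At 295 km its modulus is below 0.06, and at $\Delta=3.18$ the value of $p$ runs from 0.09369 to 0.09478. This gives the last row of Table IV.

The dependence on $\theta_{13}$ obeys

$$\frac{\partial\ln p}{\partial\ln s_{13}^2}=\frac{\cos2\theta_{13}}{c_{13}^2}-\left(\frac1\omega-\cot\omega\right)\frac{\Delta As_{13}^2}\omega\in[0.94,1.01].\tag{A3}$$

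In particular $|S_{13}|\le0.37$ throughout.

**The constants $b$ and $h$.** We have

$$\mathrm{Re}(S_{22}S_{33}^*)\le\cos^2\theta_m\cos m_++\sin^2\theta_m+0.003<0 .$$

The left side equals $b^2+q_0^2-k^2$, so $k>|b|$. By Eq. (3), multiplication by $M^*/|M|$ turns $S_{22}$ and $S_{33}$ into $b\pm k+iq_0$. With $\tau=|S_{23}|^2+q_0^2\le1.2\times10^{-3}$, unitarity then gives

$$h=\sqrt{1-|S_{12}|^2-\tau},\qquad b=\tfrac12\left[h-\sqrt{1-|S_{13}|^2-\tau}\right].$$

Thus $0.998\le h\le1$. Now compare $b$ with $b_0=\tfrac12(1-\sqrt{1-p})$.

- Including $|S_{12}|$ lowers it by between $3.7\times10^{-4}$ and $5.54\times10^{-4}$.
- Replacing $\sqrt p$ by $|S_{13}|$ changes it by at most $5.6\times10^{-5}$.
- Including $\tau$ raises it by at most $2.4\times10^{-5}$.

Therefore

$$-6.1\times10^{-4}\le b-b_0\le-2.9\times10^{-4}.\tag{A4}$$

Together with the range of $p$, this gives the range of $b$ in Table I.

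By Eq. (A3) and $db_0/dp=1/(4\sqrt{1-p})$, the pull $\xi_0$ changes $b_0$ by an amount $\delta b_0$ with $|\delta b_0|\le1.07\,\sigma_{13}b^{\max}|\xi_0|$. Define $\hat a_j=a_j'-2x'\langle\delta b_0\rangle_j$. Equation (A4) holds over the whole range of $\theta_{13}$, so $\hat a_j$ has the form (4) with $b$ in the range of Table I. Since $2x'\le1.24$,

$$|a_j'-\hat a_j|\le1.33\,\sigma_{13}b_j^{\max}|\xi_0| .\tag{A5}$$

**The constant $r$.** Let $w=S_{23}S_{22}^*/|S_{22}|$. Then $r=\mathrm{Re}(we^{i\phi})$ with $\sin\phi=q_0/|S_{22}|$.

Let $w_1$ be the first-order term of $e^{i\ell}S_{23}$. The Dyson bounds on $S_{23}$ and on $S_{22}-e^{-i\ell}$ give $|w-w_1|<2\times10^{-5}$. Integrating Eq. (A1), with $F(m)=(1-\cos m)/m$, gives

$$\mathrm{Re}\,w_1=\kappa\left\{s_{13}F(m_-)-C\,[F(m_+)-F(m_-)]\right\}.$$

Here $0.61\le F(m_+)\le0.66$, and $F$ is increasing on $[-0.8,0.8]$. Inserting the intervals gives the fourth row of Table IV. Finally,

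$$|r|\le|\mathrm{Re}\,w_1|+2\times10^{-5}+\frac{\gamma\sinh\kappa\,(0.02+\gamma\sinh\kappa)}{0.998},$$

which gives $r^{\max}$ in Table I.

## Appendix B: Treatment of the pulls

We prove Eq. (10), omitting the band index. Let $u'=\sqrt{\lambda'/N}$ and $z=u'/u$. Then

$$D=2Nu^2(z^2-1-2\ln z)\ge2N(u'-u)^2\left[1+\frac1{\max(1,z)}\right],$$

because $z-1-\ln z\ge(z-1)^2/[2\max(1,z)]$.

If $z>2$, then $D>3.2Nu^2\ge3.2N\beta>25$, contrary to the assumption $\chi^2<25$. So $z\le2$, and $|u'-u|\le\sqrt{D/3N}$.

All pulls are below 5 in magnitude and $v^2\ge\beta=10\sigma_\beta$. Concavity of the square root therefore gives

$$1-0.53\,\sigma_\eta|\xi|\le\sqrt{\eta'}\le1+0.5\,\sigma_\eta|\xi|\le1.09,$$

$$v-\frac{0.59\,\sigma_\beta|\zeta|}v\le\sqrt{v^2+\sigma_\beta\zeta}\le v+\frac{0.5\,\sigma_\beta|\zeta|}v .$$

The function $\sqrt{a^2+\beta'}$ is 1-Lipschitz in $a$. Replacing $a'$ by $\hat a$ thus changes it by at most the right side of Eq. (A5).

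Let $X$ be the sum of the last three terms of Eq. (10). If $u\le v\le f(\hat a)$, the lower bounds above give $u'\ge v-X$. If $f(\hat a)\le v\le u$, the upper bounds give $u'\le v+X$, since $1.09\times0.5<0.59$ and $1.09\times1.33<1.45$. In both cases $|u-v|\le|u'-u|+X$, which is Eq. (10).

## Appendix C: Exposure estimate for a wide-band tagged beam

This appendix is an approximation and is not used in the bounds above. Suppose that the beam gives $\rho$ unoscillated events per unit $\ln E$. Treat $a$, $B$ and $\rho$ as constant across the minimum, take $|dq/d\ln E|=\pi k/2$, and fix all nuisance parameters.

The event density in $q$ is then $(2\rho/\pi k)(u^2+q^2)$, with $u^2=a^2+B$. Extending the integral over all $q$ gives

$$\chi^2\simeq\frac{4\rho}{\pi k}\int dq\left[u'^2-u^2-(u^2+q^2)\ln\frac{u'^2+q^2}{u^2+q^2}\right]=\frac{8\rho}{3k}(u'-u)^2(u'+2u).$$

The last step holds because the integral vanishes at $u'=u$ and has derivative $2\pi(u'^2-u^2)$ with respect to $u'$.

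For $\nu_\mu$ at 1285 km, take $b=0.0317$, $y=0$ and $B=10^{-4}$. Testing against maximal mixing gives $\chi^2\simeq5.4\times10^{-5}\rho$ at $x=0.51$ and $1.3\times10^{-4}\rho$ at $x=0.49$. With statistical errors alone, $\rho\simeq2\times10^5$ would reach $3\sigma$ at both points. This is roughly an order of magnitude above DUNE, which expects about $10^4$ detected $\nu_\mu$ events over its whole spectrum [2, 3].
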